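\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\BR}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hrho}{\hat\rho}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf The $h\to4\ell$ spectrum without resonance models:\\[0.2cm]
sum rules for QCD and for light New Physics}\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Abstract}
\begin{quote}
We study the distribution of the lower dilepton mass ($m_{34}$) in
$h\to Z\ell^+\ell^-\to4\ell$, from threshold to end point, with no assumption on the shape of the
hadronic spectrum. Within the Standard Model, we express the violation of quark-hadron duality
as a local integral over absorptive parts. We also derive an upper limit on it that does not
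depend on any hadronic width, and show that this limit is optimal. As applications, we obtain the
line shapes from the $\rho$ to the $\Upsilon(3S)$ and bound the uncertainty due to the hadronic
continuum at the per-mil level. Beyond the Standard Model, we relate the $h\to\mu^+\mu^-\Phi$
spectrum to both dipole moments of the muon, for an arbitrary light singlet sector $\Phi$ with
scalar or pseudoscalar couplings. For masses between 20 and 60~GeV the relation is almost
independent of the spectrum, and gives
$|\Delta a_\mu|\le1.6\times10^{-5}\,\BR(h\to\mu^+\mu^-\Phi)$.
\end{quote}
\vspace{5mm}

\section{Introduction}

The decay of the Higgs boson into four charged leptons is now measured with an accuracy of about
10\%, and agrees with the Standard Model (SM)~\cite{ATLAS}. The standard selection, however,
requires the lighter lepton pair to have a mass $m_{34}>12$~GeV. The region below this cut is a
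natural place to look for light gauge singlets~\cite{Curtin}. It is also where the SM amplitude
ceases to be perturbative.

This region was analyzed by Gonz\'alez-Alonso and Isidori~\cite{GI}. They described
$Z$--$\gamma$ mixing for $m_{34}>2$~GeV by a sum of narrow Breit-Wigner terms, neglected open
heavy flavor, and found effects of up to 3\% in a 1~GeV bin. They also linked $h\to4\mu$ to
$(g-2)_\mu$ in New Physics (NP) models with one light particle. It was later shown that the
$h\to Z\gamma^*$ amplitude matters for the on-shell rates $h\to ZV$, and dominates them for the
lightest mesons~\cite{Gao,AKN}. The electroweak corrections to $h\to4\ell$ are
known~\cite{Prophecy,DelGratta}, but in these calculations quark loops are perturbative.

There is a general obstacle to removing the resonance model. The rate contains the squared
modulus of a hadronic correlator. As shown by Beneke, Buchalla, Neubert and
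Sachrajda~\cite{BBNS}, such a term violates even global quark-hadron duality, by an amount that
grows as the inverse of the resonance width. J\"uttner~\cite{Juttner} has recently studied the
corresponding ``defect'', the difference between the smeared square of an amplitude and the square
of the smeared amplitude. He noted that it is positive, and used Breit-Wigner models to estimate
its size.

We have two aims. The first is to control this term in $h\to4\ell$ without a model. We give an
exact expression for it, Eqs.~(\ref{eq:sumrule}) and (\ref{eq:variance}), an optimal upper limit,
Eq.~(\ref{eq:bound}), and an angular weight that removes it for a whole quarkonium family. These
results rely on the long-distance amplitude being a vacuum correlator. In rare $B$ decays this is
true only under a factorization hypothesis~\cite{KS}, which is not needed here. The second aim is
to free the connection with $(g-2)_\mu$ from the choice of a particular light spectrum,
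Eq.~(\ref{eq:NPbound}). In doing so we correct the rate predicted in Ref.~\cite{GI} for a light
scalar by more than an order of magnitude.

Sect.~\ref{sect:SM} deals with the SM spectrum, and Sect.~\ref{sect:NP} with light NP. The
results and their limitations are collected in the Conclusions.

\section{Hadronic effects within the Standard Model}
\label{sect:SM}

We consider $h\to Z\ell^+\ell^-$ with an on-shell $Z$, and define
\be
s=m_{34}^2,\quad \hat s=\frac{s}{m_h^2},\quad \hrho=\frac{m_Z^2}{m_h^2},\quad
d=1-\hrho-\hat s,\quad \lambda=\sqrt{d^2-4\hrho\hat s},\quad \zeta=1-\frac{s}{m_Z^2}.
\ee
The light system is produced through a virtual $Z$ or a virtual photon. For longitudinal and
transverse polarization ($n=L,T$), it is created from the vacuum by the current
$J^Z+c_nJ^\gamma$ and enters the rate with a weight $w_n$. From Eqs.~(7) and (8) of
Ref.~\cite{AKN},
\be
w_L=d^2,\qquad w_T=8\hrho\hat s,\qquad
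c_L=\zeta\,\frac{\alpha C_{\gamma Z}}{4\pi}\,\frac{4\hrho}{d},\qquad
c_T=\zeta\,\frac{\alpha C_{\gamma Z}}{4\pi}\,\frac{d}{\hat s},
\label{eq:wc}
\ee
where $C_{\gamma Z}=-2.395$ is the one-loop $hZ\gamma$ coupling.\footnote{Refs.~\cite{Gao} and
\cite{AKN} differ on the relative sign of the two amplitudes. We follow Ref.~\cite{AKN}, whose sign
is also that of the continuum interference in Ref.~\cite{GI}.} We use $m_h=125.09$~GeV,
$m_Z=91.19$~GeV and $\alpha=1/137.04$; the running of $\alpha$ is generated below. At small $s$
one has $c_L\approx-0.0063$ and $c_T\approx-10.2~{\rm GeV}^2/s$.

We keep every vacuum-polarization insertion on the photon line, to all orders in $\alpha_s$. We
leave out the remaining electroweak and QED corrections and the interference between identical
leptons, which are calculable in perturbation theory~\cite{Prophecy}. We also neglect hadronic
states that reach the leptons only through a $Z$ or two photons, and the direct Yukawa amplitudes.
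According to the form factors of Ref.~\cite{AKN}, the latter change the $J/\psi$ and $\Upsilon$
rates by less than 2\%. In this section ``exact'' means exact for the amplitude so defined.

\subsection{The resummed amplitude}

Let $J^\gamma_\mu=\sum Q_f\bar f\gamma_\mu f$ and $J^3_\mu=\frac12\sum T_3^f\bar f\gamma_\mu f$,
where the sums include leptons. The vector part of $J^Z$ is $J^3-s_W^2J^\gamma$, with
$s_W^2\approx0.2387$ defined at zero momentum~\cite{ERM}. The one-photon-irreducible correlators
of these currents, multiplied by $e^2$, obey~\cite{Disp}
\be
P_{ij}(s)=\frac{\alpha}{3\pi}\int_0^\infty dt\,R_{ij}(t)
\left[\frac{1}{t-s-i0}-\frac1t\right],\qquad i,j=\gamma,3 .
\label{eq:disp}
\ee
The matrix $R_{ij}$ is real, symmetric and positive semidefinite, and $R_{\gamma\gamma}$ is the
undressed $R$ ratio including leptonic channels. We do not impose the $SU(3)$ relation between
$R_{3\gamma}$ and $R_{\gamma\gamma}$ used in Ref.~\cite{GI}.

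Without insertions, the vector coupling to the lepton is $-\frac14+s_W^2-c_n$. The chain of
insertions adds $[P_{3\gamma}+(c_n-s_W^2)P_{\gamma\gamma}]\sum_{k\ge0}(-P_{\gamma\gamma})^k$.
The sum is
\be
V_n=-\frac14+Y-c_nX,\qquad X=\frac{1}{1+P_{\gamma\gamma}},\qquad
Y=X\,(s_W^2+P_{3\gamma}).
\label{eq:V}
\ee
Here $X=\alpha(s)/\alpha$, and $Y$ is the running value of $s_W^2$. The axial coupling keeps its
modulus $1/4$.

The rate follows from that for $h\to ZV$~\cite{AKN} on replacing $f_V^2$ by $ds/(12\pi^2)$ times
the leptonic spectral function. With $\beta=(1-4m_\ell^2/s)^{1/2}$, this function is
$\beta(3-\beta^2)/2$ for the vector current. For the spin-one and spin-zero parts of the axial
current it is $\beta^3$ and $6\beta m_\ell^2/s$. Hence
\be
\frac{d\Gamma}{ds}=K_A+\sum_{n=L,T}K_n|V_n|^2,
\label{eq:master}
\ee
where
\be
K_n=\frac{m_h^3\lambda}{48\pi^3v^4\zeta^2}\,\frac{\beta(3-\beta^2)}{2}\,w_n,\qquad
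K_A=\frac{m_h^3\lambda}{768\pi^3v^4}
\left[\frac{\beta^3(w_L+w_T)}{\zeta^2}+\frac{6\beta m_\ell^2}{s}\lambda^2\right]
\ee
and $v=246.2$~GeV. This holds for $4m_\ell^2\le s\le(m_h-m_Z)^2$. For $m_\ell=c_n=P_{ij}=0$ it
reduces to the tree-level spectrum of Ref.~\cite{GI}. The products of $c_n$ with hadronic
correlators, which were not included there, give the main hadronic effect below 2~GeV.

For complex $z$, Eq.~(\ref{eq:disp}) gives
\be
\im P_{\gamma\gamma}(z)=\frac{\alpha\,\im z}{3\pi}\int dt\,\frac{R_{\gamma\gamma}(t)}{|t-z|^2}.
\ee
Thus $1+P_{\gamma\gamma}$ has no zeros for $\im z>0$, and $V_n$ is analytic there. The same is
true of $K_n$, whose singularities lie on the real axis.

\subsection{A sum rule for the smeared spectrum}

A measurement determines $\Gamma[W]=\int_{s_1}^{s_2}ds\,W\,d\Gamma/ds$ for some weight $W\ge0$.
We take $W$ to be entire, which covers a Gaussian resolution, a bin smeared with it, and a sharp
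bin ($W=1$). Inserting $|V|^2=\re V^2+2(\im V)^2$ in Eq.~(\ref{eq:master}), and applying Cauchy's
theorem to the analytic function $WK_nV_n^2$, we obtain
\be
\Gamma[W]=\int_{s_1}^{s_2}\!ds\,WK_A+\re\!\int_{\cal C}\!dz\,W\sum_nK_nV_n^2
+2\int_{s_1}^{s_2}\!ds\,W\sum_nK_n(\im V_n)^2 .
\label{eq:sumrule}
\ee
Here $\cal C$ is any path from $s_1$ to $s_2$ in the upper half plane.

The contour term is of the kind met in finite-energy sum rules. If $W$ is negligible at the end
points, it involves the correlators only at a finite distance from the cut, where they do not
resolve narrow structures~\cite{PQW}. All the sensitivity to such structures is therefore in the
last term. That term is positive, and it needs only absorptive parts inside the bin.

The meaning of Eq.~(\ref{eq:sumrule}) is clearest for a Lorentzian average $\av{\cdots}$ of
center $\bar s$ and half-width $\Delta$, taken at fixed $c_n$. Since $V_n$ grows at most
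logarithmically,\footnote{As usual, we disregard the Landau pole.} Poisson's formula gives
$\av{V_n}=V_n(z)$ and $\av{V_n^2}=V_n(z)^2$, with $z=\bar s+i\Delta$. Then
$\av{(V_n-V_n(z))^2}=0$, so the real and imaginary parts of $V_n$ have equal variances. This is a
classical property of conjugate functions~\cite{Koosis}. It implies
\be
\av{|V_n|^2}-|V_n(\bar s+i\Delta)|^2=2\left[\av{(\im V_n)^2}-\av{\im V_n}^2\right].
\label{eq:variance}
\ee
The defect of Ref.~\cite{Juttner} is thus twice the variance of the absorptive part. For a single
pole the right-hand side reproduces Eq.~(3.16) of that paper.

\subsection{An optimal limit from unitarity}

We now bound the spectrum without any local information on hadrons. Split
$P_{ij}=p_{ij}+H_{ij}$ into a known background $p$ and an unknown part $H$, each with a positive
semidefinite spectral matrix. One can always take for $p$ the lepton loops. In the quarkonium
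regions one may add the lighter quarks, to the extent that their contribution is perturbative and
the OZI rule holds.

Let $V_n^0$ be the amplitude (\ref{eq:V}) for $H=0$. In the basis $(\gamma,3)$ define
\be
u=\begin{pmatrix}1\\0\end{pmatrix},\qquad
o_n=\begin{pmatrix}-V_n^0-\frac14\\1\end{pmatrix},\qquad
G=H-X\,Hu\,u^TH .
\ee
The matrix $G$ is the hadronic correlator with photon exchange resummed. Since
$(V_n^0+\frac14)(1+p_{\gamma\gamma})=s_W^2+p_{3\gamma}-c_n$, the hadronic part of the amplitude is
\be
D_n\equiv V_n-V_n^0=X\,u^THo_n .
\ee
Now set $\psi_n=o_n-D_nu$. From the definitions,
\be
Go_n=H\psi_n,\qquad
u^TH\psi_n=D_n\left(X^{-1}-H_{\gamma\gamma}\right)=D_n(1+p_{\gamma\gamma}).
\ee
Multiplying the first relation by $o_n^\dagger=\psi_n^\dagger+D_n^*u^T$, using the second, and
taking the imaginary part gives
\be
\im(o_n^\dagger Go_n)=\psi_n^\dagger(\im H)\psi_n+|D_n|^2\,\im p_{\gamma\gamma}.
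\label{eq:optical}
\ee
The first term on the right is non-negative. Therefore, at every $s$,
\be
0\ \le\ \frac{d\Gamma}{ds}-\frac{d\Gamma_{\rm lin}}{ds}\ \le\
\sum_nK_n\,\frac{\im(o_n^\dagger Go_n)}{\im p_{\gamma\gamma}},
\label{eq:bound}
\ee
where
\be
\frac{d\Gamma_{\rm lin}}{ds}=K_A+\sum_nK_n\left[|V_n^0|^2+2\,\re(V_n^{0*}D_n)\right].
\ee

Both limits on $d\Gamma/ds$ are \emph{linear} in $XH_{\gamma i}$ and $G_{ij}$, with known
coefficients. These functions are rational in $H$ and analytic in the upper half plane. Their
smooth averages are therefore fixed by $H$ away from the cut, just as the smeared $R$ ratio is.
The spectrum violates duality, but it lies between two quantities that obey it, and no hadronic
width appears in either of them. The lower limit can be raised using
$|D_n|^2\ge2\,\re(U^*D_n)-|U|^2$ with any smooth $U$, which is the positivity noted in
Ref.~\cite{Juttner}.

The upper limit cannot be lowered. To see this, divide the $t$ axis into cells of length $\delta$.
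In each cell, write the integral of the spectral matrix of $H$ as a sum of at most two positive
matrices of rank one, and concentrate them at distinct points of the cell. By an arbitrarily small
change we can ensure that each of these states couples to the photon. The new $H$ has two
properties.
\begin{enumerate}
\item[I.] It saturates the upper limit. Between its poles $\im H=0$, so the first term on the
right of Eq.~(\ref{eq:optical}) vanishes. Near a pole, $H\simeq gg^T/(t-s)$ with $g_\gamma\neq0$,
and the singularity cancels in both $G$ and $D_n$.
\item[II.] As $\delta\to0$ it converges to the original $H$ at every point off the cut. We also
have $|H(z)|\le{\rm const}/\im z$ locally and $|X(z)|\le1/\im p_{\gamma\gamma}(z)$, uniformly in
$\delta$. The boundary values of $XH_{\gamma i}$ and $G_{ij}$ therefore converge as distributions.
\end{enumerate}
For any smooth $W$ supported inside the physical region and away from background thresholds,
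$\Gamma[W]$ then tends to the upper limit computed with the original $H$. Positivity and
finite-precision knowledge of the correlators off the cut, whether from the lattice or from the
operator product expansion, cannot give a better bound.

For an isolated narrow state, Eq.~(\ref{eq:bound}) amounts to $\BR(V\to\ell^+\ell^-)\le1/R_0$,
where $R_0=3\,\im p_{\gamma\gamma}/\alpha$. Including the lighter quarks, $R_0\approx4.2$ at the
$J/\psi$ and $6.6$ at the $\Upsilon(1S)$. The limit then exceeds the true peak areas by factors of
4 and 6. To do better we need timelike data, and Eq.~(\ref{eq:sumrule}) shows which.

\subsection{Resonances of arbitrary shape}

For numerical estimates we use isospin symmetry and the OZI rule. Each hadronic channel then has
$R_{3\gamma}=\kappa R_{\gamma\gamma}$, with $\kappa=\frac12,\,0,\,\frac34,\,\frac38,\,\frac34$ for
the $\rho$, $\omega$, $\phi$, $\psi$ and $\Upsilon$ families. Eq.~(\ref{eq:V}) can be rewritten as
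\be
V_n=\kappa-\frac14-b_nX,\qquad
b_n=\kappa(1+P_{\gamma\gamma})-P_{3\gamma}-s_W^2+c_n=\frac{\kappa-Y_0}{X_0}+c_n .
\label{eq:affine}
\ee
The contribution of the chosen family cancels in $b_n$. This is why $b_n$ can be evaluated with
the values $X_0$ and $Y_0$ in which the structure under study is omitted.

Write $X=X_0+\delta X$, where $\delta X$ is the dispersive integral of a localized contribution to
$\im X$. From now on $\av{\cdots}$ is a Gaussian average in $s$ of standard deviation
$\sigma\ll s$. We hold the smooth coefficients fixed across it, and drop their $O(\alpha R/3)$
imaginary parts. The relative change of the spectrum is
\be
\delta=-2S_1\,\re\av{\delta X}+S_2\,\av{|\delta X|^2},
\label{eq:delta}
\ee
where, with $\bar V_n=-\frac14+Y_0-c_nX_0$,
\be
S_1=\frac{\sum_nw_n\bar V_nb_n}{\sum_nw_n(\frac1{16}+\bar V_n^2)},\qquad
S_2=\frac{\sum_nw_nb_n^2}{\sum_nw_n(\frac1{16}+\bar V_n^2)}.
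\label{eq:S12}
\ee

As in Eq.~(\ref{eq:sumrule}), $\av{|\delta X|^2}=2\av{(\im\delta X)^2}+\re\av{\delta X^2}$. The
last term can be bounded for any line shape. The dispersion relation gives
$\delta X(s)=\int_0^\infty d\tau f(\tau)e^{i\tau s}$, with
$f(\tau)=\frac i\pi\int dt\,e^{-i\tau t}\,\im\delta X(t)$. Thus
$|f|\le A\equiv\frac1\pi\int dt\,|\im\delta X|$, and the convolution of $f$ with itself is at most
$A^2\tau$ in modulus. It follows that
\be
|\av{\delta X^2}|\le A^2\int_0^\infty d\tau\,\tau\,e^{-\sigma^2\tau^2/2}=\frac{A^2}{\sigma^2}.
\label{eq:remainder}
\ee

Up to this remainder, a structure narrower than the resolution is described by two numbers,
\be
A=\frac{3m_V\Gamma_{ee}}{\alpha},\qquad
2\int ds\,(\im\delta X)^2=\int ds\,|\delta X|^2=\frac{9\pi m_V\Gamma_{ee}\BR_{\ell\ell}}{\alpha^2}.
\ee
In units of $4\pi\alpha^2/3s$, the one-photon cross sections for $e^+e^-\to$~anything and
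$e^+e^-\to\mu^+\mu^-$ are $-3\,\im X/\alpha$ and $|X|^2$. The two numbers are thus the measured
areas of the peak in these processes. For a mass resolution of 1.5\% ($\sigma=0.03\,s$), the
remainder $S_2A^2/\sigma^2$ is $2\times10^{-4}$ at the $J/\psi$ and $1.4\times10^{-5}$ at the
$\Upsilon(1S)$.

In terms of $x=m_{34}-m_V$, the distortion to be folded with the resolution is a peak of area $E$
plus an odd term $I/x$, with
\be
E=\frac{9\pi}{2\alpha^2}\,S_2\,\Gamma_{ee}\BR_{\ell\ell},\qquad
I=-\frac{3}{\alpha}\,S_1\,\Gamma_{ee}.
\label{eq:EI}
\ee
For a single pole of width $\Gamma_V$ the unsmeared shape is
$(E\Gamma_V/2\pi+Ix)/(x^2+\Gamma_V^2/4)$. Numerical values are given in Table~\ref{tab:res}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
State & $m_V$[GeV] & $\Gamma_{ee}$[keV] & $\BR_{\ell\ell}$ & $S_1$ & $S_2$ & $E$[MeV] & $I$[MeV]\\ \hline
$\rho$   & 0.775 & 7.04 & $4.7\times10^{-5}$ & $-0.76$ & 0.97 & (0.08) & 2.2\\
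$\omega$ & 0.783 & 0.64 & $7.4\times10^{-5}$ & $-0.77$ & 0.99 & (0.01) & 0.20\\
$\phi$   & 1.019 & 1.27 & $3.0\times10^{-4}$ & $-0.64$ & 1.87 & 0.19 & 0.34\\ \hline
$J/\psi$   & 3.097 & 5.53 & 0.0596 & $-0.16$ & 0.35 & 31 & 0.37\\
$\psi(2S)$ & 3.686 & 2.33 & 0.0079 & $-0.12$ & 0.31 & 1.5 & 0.11\\ \hline
$\Upsilon(1S)$ & 9.460 & 1.34  & 0.0248 & 0.00 & 3.65 & 32 & 0.00\\
$\Upsilon(2S)$ & 10.02 & 0.612 & 0.0193 & 0.00 & 3.66 & 11 & 0.00\\
$\Upsilon(3S)$ & 10.36 & 0.443 & 0.0218 & 0.00 & 3.66 & 9.4 & 0.00\\ \hline
\end{tabular}
\caption{\label{tab:res} Line-shape parameters from Eqs.~(\ref{eq:S12}) and (\ref{eq:EI}), with
meson data from Ref.~\cite{PDG}. We use the rounded running couplings $(X_0,Y_0)=(1.01,0.239)$ for
$\rho$ and $\omega$, $(1.02,0.237)$ for $\phi$ and $\psi$, and $(1.035,0.235)$ for $\Upsilon$.
The entries in parentheses are comparable to the effect of the neglected phases. Allowing
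$\pm0.005$ in $\bar V_n$ for the omitted electroweak terms changes $S_1$ by at most $0.04$.}
\end{table}

Three features are worth noting.
\begin{enumerate}
\item[I.] The light mesons act mainly through interference, with a deficit below the pole and an
excess above it, as observed in $e^+e^-\to\mu^+\mu^-$~\cite{KLOE}. Before smearing, the odd term
reaches $\pm I/\Gamma_V\approx\pm1.5\%$, $\pm2.3\%$ and $\pm8\%$ for $\rho$, $\omega$ and $\phi$.
The product $\BR(h\to ZV)\BR(V\to\ell^+\ell^-)$ misses this effect.
\item[II.] For quarkonia $E\gg|I|$. Together with Eq.~(\ref{eq:remainder}), this justifies the
incoherent sum of Ref.~\cite{GI} for any line shape. In a 1~GeV bin the $J/\psi$ gives 3.1\%
instead of 2.6\%, in line with the on-shell rate of Ref.~\cite{AKN}.
\item[III.] The photon pole changes the interference terms substantially. With $c_n=0$, $X_0=1$
and $Y_0=0.231$ one would have $S_1=-0.04$ at the $J/\psi$ and $-0.16$ at the $\Upsilon$. The
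first becomes almost four times larger, and the second cancels within errors.
\end{enumerate}

\subsubsection*{An observable without quarkonium peaks}

Ref.~\cite{Juttner} pointed out that the defect is absent from asymmetries that are linear in the
long-distance amplitude. Here it can also be removed from a parity-even observable. Let $\theta$
be the helicity angle of the light pair, and neglect $m_\ell$. Longitudinal and transverse pairs
are distributed as $\frac34\sin^2\theta$ and $\frac38(1+\cos^2\theta)$, so the mean of
$\cos^2\theta$ is $1/5$ and $2/5$. The weight
\be
\Omega=5\cos^2\theta-1-\xi\,(2-5\cos^2\theta),\qquad \xi=\frac{w_T|b_T|^2}{w_L|b_L|^2},
\ee
has mean $-\xi$ on the first distribution and $1$ on the second. The weighted spectrum thus
depends on $w_T|V_T|^2-\xi w_L|V_L|^2$. By Eq.~(\ref{eq:affine}), $|X|^2$ cancels in this
combination. What remains is linear in $X$ and obeys duality, for all the states of the family
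at once.

We find $\xi=0.61$ at the $J/\psi$ and $0.07$ at the $\Upsilon(1S)$. A spin-zero state has mean
weight $(2-\xi)/3$, which equals $0.46$ and $0.64$. It survives the weighting even if it is
degenerate with a quarkonium.

\subsection{Open flavor and the residual uncertainty}

The continuum enters both terms of Eq.~(\ref{eq:delta}). Its contribution to the defect follows
from Eq.~(\ref{eq:variance}), and relative to the spectrum it is $2S_2\,{\rm Var}(\im X)$. Above
the open-charm and open-bottom thresholds, the measured $R$ ratio stays within a band of height
3~\cite{PDG}, and a quantity confined to such a band has variance at most $9/4$. The effect of
these regions is therefore at most
\be
2S_2\left(\frac\alpha3\right)^2\frac94=2.7\times10^{-5}\,S_2 ,
\ee
which is $10^{-5}$ for charm and $10^{-4}$ for bottom.

The linear term is more important. Suppose that the continuum $R_{\gamma\gamma}$ used in
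Eq.~(\ref{eq:disp}) is wrong by $\delta R(t)$ for $t>t_1$, with $|\delta R|\le\eta$ and arbitrary
correlations. If several channels are involved, $\eta$ is the sum of their bounds. To first order
$\delta X=-X_0^2\,\delta P_{\gamma\gamma}$. For a Gaussian centered at $\bar s>t_1$,
\be
\re\av{\delta P_{\gamma\gamma}}=\frac{\alpha}{3\pi}\int_{t_1}^\infty dt\,\delta R(t)
\left[g(t-\bar s)-\frac1t\right],\qquad g(x)={\rm P}\Big\langle\frac{1}{x-y}\Big\rangle,
\ee
where $y=s-\bar s$. The function $g$ is odd, and positive for $x>0$. By Jensen's inequality,
\be
\int_0^Ldx\,g=\av{\ln|L-y|}-\av{\ln|y|}\le
\frac12\ln\Big(1+\frac{L^2}{\sigma^2}\Big)+\frac{\gamma_E+\ln2}{2}.
\ee
The kernel $g-1/t$ is negative for $t<\bar s$, and positive for $t>\bar s$ except in an interval
of length $O(\sigma^2/\bar s)$. Up to $O(\sigma^2/\bar s^2)$, the integrals of its modulus over
the two regions are thus at most $\ln(\bar s/\sigma)+\ln(\bar s/t_1)+0.64$ and
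$\ln(\bar s/\sigma)+0.64$. We conclude that
\be
|\delta|\le\frac{2\alpha}{3\pi}\,|S_1|\,X_0^2\,\eta
\left[2\ln\frac{\bar s}{\sigma}+\ln\frac{\bar s}{t_1}+1.3\right].
\label{eq:error}
\ee

For $2<m_{34}<30$~GeV one has $X_0^2\le1.1$, and Eq.~(\ref{eq:S12}) gives $|S_1|<0.4$ in every
channel, with the largest value at the lower end. Taking $\sigma=0.03\,\bar s$ and
$t_1=1$~GeV$^2$, we obtain $|\delta|\lesssim10^{-2}\eta$. An error $\eta=0.1$ on the $R$ ratio
moves the spectrum by no more than about $10^{-3}$, however it is distributed in energy.

\section{Light NP and the dipole moments of the muon}
\label{sect:NP}

The discrepancy in $a_\mu=(g-2)_\mu/2$ that motivated Ref.~\cite{GI} is no longer significant.
With the updated SM prediction~\cite{WP25},
\be
a_\mu^{\rm exp}-a_\mu^{\rm SM}=(3.8\pm6.3)\times10^{-10}.
\label{eq:amu}
\ee
We therefore ask how large a contribution to the dipole moments is allowed by Higgs decays. As
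for QCD, the answer can be given in terms of spectral functions.

\subsection{A general singlet sector}

Consider a sector of gauge singlets whose only coupling to the SM is
\be
\cL=-\frac{\sqrt2}{v}\,\bar L_L^{(\mu)}{\cal H}\mu_R\,(O_S+iO_P)+{\rm h.c.}
=-\Big(1+\frac hv\Big)\,\bar\mu\,(O_S+i\gamma_5O_P)\,\mu ,
\label{eq:portal}
\ee
where $\cal H$ is the Higgs doublet and $O_{S,P}$ are Hermitian operators with no vacuum
expectation value. The case of one elementary field was studied in Refs.~\cite{GI,Batell}. We work
to second order in Eq.~(\ref{eq:portal}) and to all orders in the interactions within the new
sector, which may contain any number of particles, broad resonances or a continuum. The sector
enters only through
\be
2\pi\rho_{ab}(q^2)=\sum_\Phi(2\pi)^4\delta^4(q-p_\Phi)
\langle0|O_a|\Phi\rangle\langle\Phi|O_b|0\rangle,\qquad a,b=S,P.
\ee
This matrix is real, symmetric and positive semidefinite. We write $\rho=\rho_{SS}+\rho_{PP}$.

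For $m_\mu\ll m_h$, only the contact vertex contributes to $h\to\mu^+\mu^-\Phi$. The squared
amplitude summed over spins is $(2m_{12}^2/v^2)\sum_a|\langle\Phi|O_a|0\rangle|^2$, where $m_{12}$
is the dimuon mass. With $s=p_\Phi^2$ and $y=m_{12}^2/m_h^2$, three-body phase space gives
\be
\frac{d\Gamma}{ds}=\frac{m_h^3\,\rho(s)}{128\pi^3v^2}
\int_0^{(1-\sqrt{\hat s})^2}\!dy\,y\sqrt{(1+\hat s-y)^2-4\hat s}
=\frac{m_h^3}{768\pi^3v^2}\,F(\hat s)\,\rho(s),
\label{eq:hrate}
\ee
\be
F(x)=1+9x-9x^2-x^3+6x(1+x)\ln x .
\ee
Normalizing to the SM width $\Gamma_h=4.08$~MeV, we have $d\BR/ds=0.332\,F\rho$.

The dipole moments are linear in the propagator of $O_a$. They are thus obtained by folding the
one-particle result with $\rho_{ab}$, as has been done for unparticles~\cite{CKY}. A particle of
mass $\sqrt s$ and unit coupling contributes $k_0+k_1$ to $a_\mu$ if it is a scalar, and $k_0-k_1$
if it is a pseudoscalar~\cite{Leveille}, where
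\be
\{k_0,\,k_1\}=\frac{1}{8\pi^2}\int_0^1dx\,\frac{\{x^2(1-x),\ x^2\}}{x^2+(1-x)s/m_\mu^2}.
\ee
For a general coupling $y_S+i\gamma_5y_P$, the term $k_0$ has no chirality flip on the internal
line and multiplies $y_S^2+y_P^2$. The term $k_1$ has one flip and multiplies
$(y_S+i\gamma_5y_P)^2$, whose $\gamma_5$ part is the electric dipole moment $d_\mu$. Up to the
sign convention for $d_\mu$,
\be
\Delta a_\mu+i\,\frac{2m_\mu}{e}d_\mu=\int ds\,
\big[k_0\,\rho+k_1(\rho_{SS}-\rho_{PP}+2i\rho_{SP})\big].
\ee

Positivity gives $\rho_{SP}^2\le\rho_{SS}\rho_{PP}$, and so
$|\rho_{SS}-\rho_{PP}+2i\rho_{SP}|\le\rho$. We can then eliminate $\rho$ by means of
Eq.~(\ref{eq:hrate}). The contribution of all the states lighter than $m_h$ satisfies
\be
\sqrt{(\Delta a_\mu)^2+\Big(\frac{2m_\mu d_\mu}{e}\Big)^2}\ \le\
\int ds\,T(s)\,\frac{d\BR(h\to\mu^+\mu^-\Phi)}{ds},\qquad
T=\frac{k_0+k_1}{0.332\,F}.
\label{eq:NPbound}
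\ee
For a purely scalar coupling this is an equality, that is, a sum rule for $\Delta a_\mu$. It is
the analogue of the dispersive formula for the hadronic vacuum polarization, with a Higgs decay
spectrum in place of the $R$ ratio.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$\sqrt s$ [GeV] & 5 & 10 & 20 & 30 & 40 & 50 & 60\\ \hline
$F$ & 0.953 & 0.862 & 0.647 & 0.446 & 0.283 & 0.165 & 0.087\\
$10^5\,T$ & 11.7 & 3.92 & 1.53 & 1.08 & 1.01 & 1.15 & 1.56\\ \hline
\end{tabular}
\caption{\label{tab:T} Phase-space factor and kernel of the sum rule (\ref{eq:NPbound}).}
\end{table}

For $s\gg m_\mu^2$,
\be
k_0+k_1\simeq\frac{m_\mu^2}{8\pi^2s}\left(\ln\frac{s}{m_\mu^2}-\frac76\right),
\label{eq:log}
\ee
which leads to the values in Table~\ref{tab:T}. Between 20 and 60~GeV the loop function and the
phase space fall at nearly the same rate. For any spectrum in this range,
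\be
|\Delta a_\mu|\le1.6\times10^{-5}\,\BR,\qquad
|d_\mu|\le1.5\times10^{-18}\,\BR\ e\,{\rm cm},
\label{eq:flat}
\ee
where $\BR=\BR(h\to\mu^+\mu^-\Phi)$. For a scalar coupling, $\Delta a_\mu/\BR$ lies between
$1.0\times10^{-5}$ and $1.6\times10^{-5}$, whatever the masses, widths and decay modes.

\subsection{Consequences for $h\to4\mu$}

A single scalar corresponds to $\rho=y_S^2\,\delta(s-m_\phi^2)$. For this case Eq.~(20) of
Ref.~\cite{GI} amounts to $\Delta a_\mu=y_S^2m_\mu^2/(48\pi^2m_\phi^2)$. That expression lacks the
logarithm of the standard result (\ref{eq:log}), and is too small by a factor of 48 at
$m_\phi=10$~GeV. For the benchmark used there, $m_\phi=10$~GeV and
$\Delta a_\mu=2.9\times10^{-9}$, Table~\ref{tab:T} gives
\be
\BR(h\to\mu^+\mu^-\phi)=7.4\times10^{-5}
\ee
instead of $4.8\times10^{-3}$. The rest of the difference is due to phase space and numerical
inputs.

To illustrate the present sensitivity we use the fiducial cross section of Ref.~\cite{ATLAS},
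$3.65^{+0.35}_{-0.33}$~fb, for which the SM predicts $3.68\pm0.17$~fb. With Gaussian errors and SM
production, an excess above 17\% is excluded at 95\% C.L. Since
$\BR(h\to4\ell)_{\rm SM}=1.24\times10^{-4}$, this means $r\,\BR<2.1\times10^{-5}$. Here $r$ is the
probability for $\Phi$ to give a muon pair, times the selection efficiency relative to SM events.
For a spectrum between 20 and 60~GeV, Eq.~(\ref{eq:flat}) then gives
\be
|\Delta a_\mu|\lesssim\frac{3\times10^{-10}}{r},\qquad
|d_\mu|\lesssim\frac{3\times10^{-23}}{r}\ e\,{\rm cm}.
\ee
We have not computed $r$, which requires a detector simulation, so these figures are estimates.
For $r\approx1$ the first is below the error in Eq.~(\ref{eq:amu}). The second is more than three
orders of magnitude below the direct limit of Ref.~\cite{EDM}. It does not follow from
Eq.~(\ref{eq:amu}), because scalar and pseudoscalar terms can cancel in $\Delta a_\mu$, whereas
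they add in the Higgs decay rate.

\section{Conclusions}

The hadronic part of the $m_{34}$ spectrum can be controlled without a resonance model. Its only
sensitivity to the fine structure of the hadronic spectrum is a positive local term. Unitarity
bounds this term by a quantity that obeys duality, and the bound is the best that correlators away
from the cut allow. Two peak areas measured in $e^+e^-$ annihilation fix the effect of each narrow
state, up to a remainder that we have bounded. The light mesons appear mainly as interference
patterns, and the quarkonium peaks can be removed by an angular weight. Between 2 and 30~GeV, an
error of 0.1 on the continuum $R$ ratio affects the smeared spectrum at most at the per-mil level.
This figure refers to the hadronic input only: a comparison with data must also include the
perturbative electroweak and QED corrections.

For singlet sectors with scalar or pseudoscalar couplings to the muon, the $h\to\mu^+\mu^-\Phi$
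spectrum bounds both dipole moments, and in the scalar case it determines $\Delta a_\mu$. Vector
couplings need no Higgs field and are not covered by this relation. If the new states decay mainly
to muons, our estimate suggests that existing $h\to4\mu$ data are already more sensitive than
$(g-2)_\mu$ for masses of a few tens of GeV.

\end{document}
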